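\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\HoAlg}{\mathsf{HoAlg}}
\newcommand{\Cobar}{\mathrm{Cobar}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
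\newtheorem{defi}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{What do homotopy algebras form\\ over an arbitrary ring?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolgushev, Hoffnung and Rogers showed that, over a field of characteristic zero,
$\Cobar(\cC)$-algebras and their $\infty$-morphisms extend to a simplicial category
whose $\pi_0$ is the localization at $\infty$ quasi-isomorphisms. We construct an
explicit simplicial category of $\Cobar(\cC)$-algebras over any commutative ring, with
no assumption on the actions of the symmetric groups, and prove that it is always the
Dwyer--Kan localization at the trivial fibrations. We then determine exactly when it is
the Dwyer--Kan localization at all weak equivalences. Over a field, this happens if and
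only if the free $\Cobar(\cC)$-algebra functor preserves quasi-isomorphisms. In the
remaining cases, no simplicial category whose vertices are the $\infty$-morphisms has
the correct $\pi_0$.
\end{abstract}

\section{Introduction}

The starting point of this work is paper \cite{DHR} by V.~Dolgushev, A.~Hoffnung and
C.~Rogers. Let $\cC$ be a reduced conilpotent dg cooperad over a field of characteristic
zero, and let $\Cat_{\cC}$ be the category of $\Cobar(\cC)$-algebras and
$\infty$-morphisms. By integrating convolution $L_\infty$-algebras, they extend
$\Cat_{\cC}$ to a category $\HoAlg^{\D}_{\cC}$ enriched in Kan complexes. Their
Theorem~4.1 identifies $\pi_0(\HoAlg^{\D}_{\cC})$ with the localization of $\Cat_{\cC}$
at $\infty$ quasi-isomorphisms.

One would like this statement for the whole mapping spaces, and over any ground ring.
The obstacle is the commutative cochain problem. An $n$-simplex in \cite{DHR} is an
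$\infty$-morphism $A\to B\otimes\Omega_n$, where $\Omega_n$ is the algebra of polynomial
forms on the simplex. Commutativity of $\Omega_n$ is needed both to define
$B\otimes\Omega_n$ and to compose simplices, and the Poincar\'e lemma for $\Omega_n$
requires characteristic zero.

We avoid this obstacle by moving the simplex from the target to the source. The
operation $\max$ on $\{0<\dots<n\}$ makes the complex $N_n$ of normalized \emph{chains}
on $\D^n$ a strictly commutative dg algebra, already over $\mathbb{Z}$. The
Alexander--Whitney coproduct respects this product. Consequently, the sets
\begin{equation}\label{Map-intro}
\Map(A,B)_n:=\{\infty\text{-morphisms } A\otimes N_n\to B\}
\end{equation}
carry a strictly associative composition. This gives a simplicial category
$\HoAlg^N_{\cC}$ over any commutative ring $\bbk$.

Call an $\infty$-morphism a \emph{weak equivalence} if its linear term is a chain
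homotopy equivalence. Over a field, or between K-projective complexes, weak equivalences
are the same as $\infty$ quasi-isomorphisms. We prove the following.
\begin{itemize}
\item For all $\bbk$ and $\cC$, $\HoAlg^N_{\cC}$ is the Dwyer--Kan localization of
$\Cat_{\cC}$ at those weak equivalences whose linear term is degreewise split surjective
(Theorem~\ref{thm:always}).

\item It is the Dwyer--Kan localization at \emph{all} weak equivalences if and only if
$\cC$ satisfies Condition~\ref{cond}, and then its mapping spaces are Kan complexes. Over
a field, the condition says that the free $\Cobar(\cC)$-algebra functor preserves
quasi-isomorphisms. If it fails, then the statement of \cite[Theorem 4.1]{DHR} fails for
every simplicial enrichment of $\Cat_{\cC}$ (Theorem~\ref{thm:main}).

\item The condition holds if $\mathbb{Q}\subset\bbk$, or if each $\cC(r)$ is degreewise
projective over $\bbk[S_r]$. For Koszul duals of operads with $\cC(1)=\bbk$ and zero
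differential, over a field, this projectivity is also necessary. So the localization
theorem holds for $A_\infty$-algebras over every ring, and it holds for $L_\infty$- and
$\mathsf{Com}_\infty$-algebras exactly when $\mathbb{Q}\subset\bbk$
(Section~\ref{sec:which}).
\end{itemize}

Section~\ref{sec:prelim} collects the facts about $\infty$-morphisms that hold over any
ring. We construct $\HoAlg^N_{\cC}$ in Section~\ref{sec:cat}, prove the main theorem in
Section~\ref{sec:main}, and make its condition explicit in Section~\ref{sec:which}. In
Section~\ref{sec:zero} we return to characteristic zero and show that
$\HoAlg^{\D}_{\cC}$ is equivalent to $\HoAlg^N_{\cC}$. An argument from representation
theory is deferred to Appendix~\ref{app}.

\paragraph{What is not covered.}
Like the main theorem of \cite{DHR}, our results assume $\cC(0)=0$. We need this because
the cosimplicial maps of $N_\bullet$ do not preserve units. When Condition~\ref{cond}
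fails, we do not describe the localization at all weak equivalences.

\subsubsection*{Related work}
In characteristic zero, mapping spaces of algebras built from polynomial forms go back to
V.~Hinich \cite{Hinich-HA}; see also B.~Le~Grignou \cite{LG}. B.~Vallette \cite{Vallette}
studied $\Cat_{\cC}$ by model category methods and considered its Dwyer--Kan
localization. A precise link between that localization and $\HoAlg^{\D}_{\cC}$ is
anticipated in the introduction of \cite{DHR}. Theorem~\ref{thm:zero} supplies it,
although this part will not surprise experts. E.~Hoffbeck, J.~Leray and B.~Vallette
\cite{HLV} extended the theorem of \cite{DHR} to properads, again in characteristic zero
and at the level of $\pi_0$.

B.~Fresse \cite{Fresse} developed $\infty$-morphisms over a ring. Over any field,
B.~Le~Grignou and V.~Roca~i~Lucio \cite{LGR} constructed model structures and a bar-cobar
Quillen equivalence for \emph{quasi-planar} cooperads, allowing also units and curvature.
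For those cooperads, statements 4--6 of Theorem~\ref{thm:main} and the comparison with
strict morphisms follow from their work. Reduced quasi-planar dg cooperads are degreewise
free over $\bbk[S_r]$, so they fall under Proposition~\ref{prop:suff}.

For $A_\infty$-algebras, T.~Mazuir \cite{Mazuir} defined higher morphisms by tensoring the
bar construction with the coalgebra of chains on $\D^n$, and observed that the natural
composition does not give a simplicial enrichment. In \eqref{Map-intro} we tensor with
chains \emph{before} taking the bar construction. D.~Joyce \cite{Joyce} constructs explicit
quasi-categories of $A_\infty$-algebras and $A_\infty$-categories over a ring. To our
knowledge, the enrichment \eqref{Map-intro}, Theorem~\ref{thm:always}, and the exact range
of validity of the localization theorem are new.

\subsubsection*{Notation and conventions}
The ground ring $\bbk$ is commutative. Complexes are unbounded cochain complexes of
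arbitrary $\bbk$-modules, and signs follow the Koszul rule. The word \emph{split} means
split in graded $\bbk$-modules. If $K$ is contractible and $M'\subset M$ is a split
subcomplex, then every chain map $M'\to K$ extends to $M$, because
$\Hom(M,K)\to\Hom(M',K)$ is a surjection onto an acyclic complex.

We fix a coaugmented dg cooperad $\cC$ with $\cC(0)=0$, and write $\Gamma:=\cC(1)$ and
$\Gamma_\circ:=\Gamma/\bbk$. We assume that $\Gamma$ is conilpotent: each of its elements
is killed by the iterated coproduct $\Gamma\to\Gamma_\circ^{\otimes l}$ for large $l$.
This follows from \cite[Condition 2.1]{DHR}. We make no flatness assumption. An
\emph{algebra} is a $\Cobar(\cC)$-algebra.

Let $\cS$ be a simplicial category, $\cA$ its category of vertices, and $W$ a class of
morphisms of $\cA$ which are invertible in $\pi_0\cS$. We say that $\cS$ \emph{is the
Dwyer--Kan localization} of $\cA$ at $W$ if the induced functor from the
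$\infty$-categorical localization of $\cA$ at $W$ to the $\infty$-category presented by
$\cS$ is an equivalence. The former is presented by the hammock localization
\cite[Proposition 1.2.1]{Hinich-DK}. Localizations are formed in a larger universe.

\section{Preliminaries on homotopy algebras over a ring}\label{sec:prelim}

We recall the standard description of algebras \cite{Fresse}, \cite[Chapter 10]{LV} in a
form without denominators. For a graded module $V$, put
\[
\cC_r(V):=\big(\cC(r)\otimes V^{\otimes r}\big)_{S_r},\qquad
\cC(V):=\bigoplus_{r\ge1}\cC_r(V).
\]
We call $r$ the \emph{arity}. Summing the decomposition maps of $\cC$ over the unordered
partitions of the inputs into non-empty blocks gives $\D\colon\cC(V)\to\cC(\cC(V))$.
With the counit $\pi\colon\cC(V)\to V$, this is a comonad. The one-block partition gives a
coaction $\D_1\colon\cC(V)\to\Gamma\otimes\cC(V)$, and the coaugmentation gives
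$V\subset\cC(V)$. For linear maps $f,g\colon V\to V'$ with $|f|=0$, let
$\cC(f;g)\colon\cC(V)\to\cC(V')$ be the sum of all ways to apply $g$ to one input and $f$
to the others.

An algebra is a graded module $A$ with a degree $1$ map $m_A\colon\cC(A)\to A$ such that
the coderivation
\[
D_A:=d_{\cC}+\cC(\pi;m_A)\D
\]
squares to zero; equivalently, $m_AD_A=0$. The differential of $A$ is $m_A|_A$.

A degree $0$ map $f\colon\cC(A)\to B$ defines a map of graded coalgebras
$\hat f:=\cC(f)\D$, and has a \emph{curvature} $\kappa(f):=m_B\hat f-fD_A$. Since a
coderivation along $\hat f$ is determined by its projection to $B$, we have
\begin{equation}\label{coder}
D_B\hat f-\hat fD_A=\cC\big(f;\kappa(f)\big)\D .
\end{equation}
This identity does not use $D_A^2=0$ or $D_B^2=0$. The map $f$ is an
\emph{$\infty$-morphism} if $\kappa(f)=0$, and composition is $g\circ f:=g\hat f$. The
\emph{linear term} of $f$ is $f_0:=f|_A$, and $f$ is \emph{strict} if $f=f_0\pi$. We write
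$\Alg_{\cC}\subset\Cat_{\cC}$ for the categories of algebras with strict morphisms and with
$\infty$-morphisms. The direct product $A\times B$ is a product in both.

\begin{defi}
An $\infty$-morphism $f$ is a \emph{weak equivalence} if $f_0$ is a chain homotopy
equivalence, a \emph{fibration} if $f_0$ is split surjective, and a \emph{trivial
fibration} if it is both.
\end{defi}

We regard a complex $K$ as an algebra with $m_K=d_K\pi$. Then $\infty$-morphisms $A\to K$
are just chain maps $(\cC(A),D_A)\to K$. More generally, an algebra $B$ is \emph{unary} if
$m_B$ vanishes in arities $\ge2$. Unary algebras are the dg modules over $\Cobar(\cC)(1)$.
A unary structure on $B$ is also the same as a differential which makes $\Gamma\otimes B$ a
dg $\Gamma$-comodule.

\subsection{The convolution complex}

For a dg $\Gamma$-comodule $(M,\D_1)$ and an algebra $B$, let $\Conv(M,B)$ be $\Hom(M,B)$
with the differential
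\[
\pa g:=m_B(1\otimes g)\D_1-(-1)^{|g|}g\,d_M .
\]
This is the complex of comodule maps $M\to\cC_1(B)$. For $M=\cC(A)$, it is the complex
underlying the convolution algebra of \cite{DHR}.

We call $M$ \emph{null} if $\Conv(M,B)$ is acyclic for every $B$. To test this, it suffices
to show that $H^1\Conv(M,B)=0$ for all unary $B$, because the complex only involves the
unary operations of $B$, and unary algebras can be shifted. Retracts of null comodules are
null. If two terms of a split short exact sequence of dg comodules are null, so is the
third.

The differential $D_A$ does not raise arity. We always equip $\cC_r(A)$ with the
arity-preserving part of $D_A$. It is then a dg $\Gamma$-comodule which depends only on the
unary operations of $A$. As a graded piece of the arity filtration, it is functorial for
$\infty$-morphisms.

\begin{lem}\label{lem:obstr}
Let $E_1,\dots,E_l$ be split subalgebras of $E$. Put $Z:=\sum_i\cC(E_i)$ and
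$Z_r:=Z\cap\cC_r(E)$. Let $f\colon\cC(E)\to B$ be a degree $0$ map whose curvature vanishes
on $Z$ and in arities $<r_0$. If $\cC_r(E)/Z_r$ is null for all $r\ge r_0$, then some
$\infty$-morphism $E\to B$ agrees with $f$ on $Z$ and in arities $<r_0$.
\end{lem}

\begin{proof}
Write $\kappa=\kappa(f)$. Applying $m_B$ to \eqref{coder} gives
\[
m_B\,\cC(f;\kappa)\D+\kappa D_A=0 .
\]
Suppose that $\kappa$ vanishes in arities $<r$, where $r\ge r_0$. Then this identity says
that its arity $r$ component $\kappa_r$ is a cocycle in $\Conv(\cC_r(E)/Z_r,B)$. Write
$\kappa_r=\pa g$ in this complex and replace $f$ by $f-g$. This changes neither $f$ nor its
curvature on $Z$ or in arities $<r$, and it subtracts $\pa g$ from $\kappa_r$. Continue by
induction on $r$.
\end{proof}

Cocycles also give central extensions. Let $B$ be unary, and let $\theta$ be a degree $1$
cocycle in $\Conv(\cC(A),B)$. Define $A\ltimes_\theta B$ to be $A\oplus B$ with
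\begin{equation}\label{central}
m:=\big(m_A\,\cC(\pr_A),\ m_B\,\cC(\pr_B)+\theta\,\cC(\pr_A)\big).
\end{equation}
Applying \eqref{coder} to the two projections, we find
$mD=\big(0,(\pa\theta)\,\cC(\pr_A)\big)=0$. So $A\ltimes_\theta B$ is an algebra.

\subsection{Trivial fibrations are projections}

Over a field, statements of the following kind are familiar from \cite{LH} and
\cite{Vallette}. We include the proofs to show that they need no assumption on $\bbk$ or on
the actions of $S_r$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $f\colon\cC(A)\to B$ has degree $0$ and $f|_A$ is bijective, then $\hat f$ is
bijective.
\item[(b)] Every trivial fibration $p\colon E\to B$ is isomorphic in $\Cat_{\cC}$, over
$B$, to a projection $B\times K\to B$ with $K$ a contractible complex. One can arrange that
a given section of $p$ becomes the inclusion of $B$.
\item[(c)] For every fibration $p\colon E\to B$ there is an isomorphism $g\colon E\to E'$
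such that $p\circ g^{-1}$ is strict. If $i\colon A\to E$ and $p\circ i$ are strict, then so
is $g\circ i$.
\item[(d)] A weak equivalence $B\to B'$ induces a homotopy equivalence
$\cC_1(B)\to\cC_1(B')$ of dg comodules.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $B=A$ and $f|_A=\id$. On the associated graded of the arity
filtration, $\hat f$ induces $\hat f_1$, where $f_1$ is the arity $1$ component of $f$. Maps
supported in arity $1$ compose by convolution in $\Hom(\Gamma,\End(A))$. There $f_1=1-t$,
where $t$ factors through $\Gamma_\circ$. By conilpotency, $\sum_l t^l$ is finite on each
element of $\Gamma$, and it inverts $f_1$. Hence $\hat f_1$ and $\hat f$ are bijective.

(b) The complex $K:=\ker p_0$ is contractible and is a split subcomplex of $\cC(E)$. Extend
$\id_K$ to a chain map $\rho\colon\cC(E)\to K$. The $\infty$-morphism
$(p,\rho)\colon E\to B\times K$ has a bijective linear term, so it is an isomorphism by (a).
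Given a section $s$, replace $\rho$ by $\rho-\rho\hat s\hat p$. This map is still the
identity on $K$, and its composite with $\hat s$ is zero.

(c) Let $t$ be a graded section of $p_0$, and put $g:=\pi+t(p-p_0\pi)$. By (a), we can
define $E'$ by $D_{E'}:=\hat gD_E\hat g^{-1}$. Since $p=p_0g$, we have
$p\circ g^{-1}=p_0\pi$. If $i$ and $p\circ i$ are strict, then $(p-p_0\pi)\cC(i_0)=0$, and
so $g\circ i=i_0\pi$.

(d) The cone is cofree as a graded comodule. So it equals $\cC_1(B'')$ for a unary algebra
$B''$, whose underlying complex is the cone of the linear term. By (b) applied to
$B''\to0$, we have $\cC_1(B'')\cong\Gamma\otimes K$ with $K$ a contractible complex. This
comodule is contractible.
\end{proof}

\section{The simplicial category $\HoAlg^N_{\cC}$}\label{sec:cat}

\subsection{Chains on a simplex form a commutative bialgebra}

Let $N(X)$ denote the normalized chains of a simplicial set $X$, placed in non-positive
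degrees, and put $N_n:=N(\D^n)$. A basis of $N_n$ is given by the faces of $\D^n$, that is,
by the non-empty subsets of $[n]=\{0<\dots<n\}$. Let $\delta\colon N_n\to N_n\otimes N_n$
be the Alexander--Whitney coproduct and $\epsilon\colon N_n\to\bbk$ its counit. The monotone
map $\max\colon[n]\times[n]\to[n]$ gives a product
\begin{equation}\label{product}
N_n\otimes N_n\xrightarrow{\ \text{shuffle}\ }N(\D^n\times\D^n)
\xrightarrow{\ \max\ }N_n .
\end{equation}
Below, commutative dg algebras and their homomorphisms need not be unital.

\begin{prop}\label{prop:bialg}
Product \eqref{product} is associative and graded commutative, and $\delta$ and $\epsilon$
are homomorphisms. Every monotone map $[l]\to[n]$ induces a map $N_l\to N_n$ which preserves
the product, $\delta$ and $\epsilon$.
\end{prop}

\begin{proof}
The operation $\max$ is associative and commutative, and every monotone map of totally
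ordered sets preserves it. The shuffle map $N(X)\otimes N(Y)\to N(X\times Y)$ is natural,
associative and symmetric. It is also a map of counital coalgebras for the
Alexander--Whitney coproducts \cite[Section 17]{EM}. Thus \eqref{product} is a map of
counital coalgebras, which means that $\delta$ and $\epsilon$ are multiplicative.
\end{proof}

For example, $N_1$ has the basis $v_0,v_1,e$ with $de=v_1-v_0$. The vertex $v_0$ is a unit,
$v_1^2=v_1$, and $v_1e=e^2=0$.

\subsection{Mapping spaces and composition}

For a commutative dg algebra $S$, define $\lambda\colon\cC(V\otimes S)\to\cC(V)\otimes S$ by
\[
\lambda(\gamma;v_1\otimes s_1,\dots,v_r\otimes s_r)
:=\pm(\gamma;v_1,\dots,v_r)\otimes s_1\cdots s_r .
\]
Commutativity makes this well defined on coinvariants, and no unit is needed since $r\ge1$.
We have $(\pi\otimes1)\lambda=\pi$ and $(\D\otimes1)\lambda=\lambda\,\cC(\lambda)\D$. For an
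algebra $A$ and an $\infty$-morphism $f$, put
\[
m_{A\otimes S}:=(m_A\otimes1)\lambda+(1\otimes d_S)\pi,\qquad
f\otimes S:=(f\otimes1)\lambda .
\]
The two identities for $\lambda$ and the Leibniz rule give
\[
\lambda D_{A\otimes S}=(D_A\otimes1+1\otimes d_S)\lambda,\qquad
\lambda\,\widehat{f\otimes S}=(\hat f\otimes1)\lambda .
\]
It follows that $A\otimes S$ is an algebra and that $-\otimes S$ is an endofunctor of
$\Cat_{\cC}$. Homomorphisms $S\to S'$ give natural transformations with strict components.
Moreover, $(A\otimes S)\otimes S'=A\otimes(S\otimes S')$ and $A\otimes\bbk=A$.

By Proposition~\ref{prop:bialg}, $\delta$ and $\epsilon$ therefore make $-\otimes N_n$ a
comonad on $\Cat_{\cC}$, and these comonads form a cosimplicial object. Their Kleisli
categories form a simplicial category.

\begin{defi}
The simplicial category $\HoAlg^N_{\cC}$ has algebras as objects, and
\[
\Map(A,B)_n:=\Cat_{\cC}(A\otimes N_n,B).
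\]
The composite of $n$-simplices $f\in\Map(A,B)_n$ and $g\in\Map(B,B')_n$ is
\[
A\otimes N_n\xrightarrow{\ 1\otimes\delta\ }A\otimes N_n\otimes N_n
\xrightarrow{\ f\otimes N_n\ }B\otimes N_n\xrightarrow{\ g\ }B',
\]
and the identity is $1\otimes\epsilon$.
\end{defi}

Since $N_0=\bbk$, the category of vertices is $\Cat_{\cC}$. A vertex $g$ acts on
$\Map(A,B)$ by $f\mapsto g\circ f$. For the trivial cooperad we recover the Dold--Kan
enrichment of complexes.

\subsection{Inverting trivial fibrations}

The aim of this subsection is the following theorem.

\begin{thm}\label{thm:always}
For every $\bbk$ and $\cC$, the simplicial category $\HoAlg^N_{\cC}$ is the Dwyer--Kan
localization of $\Cat_{\cC}$ at the trivial fibrations.
\end{thm}

We first describe maps from a simplicial subset $X\subset\D^n$ to $\Map(A,B)$. Define the
\emph{support} of a basis element $\sigma_1\otimes\dots\otimes\sigma_r$ of
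$N_n^{\otimes r}$ to be the face $\sigma_1\cup\dots\cup\sigma_r$. The support is invariant
under $S_r$, so it gives a decomposition of graded modules
$\cC(A\otimes N_n)=\bigoplus_\sigma Z^\sigma$, compatible with arity. Put
\begin{equation}\label{ZX}
Z(X):=\bigoplus_{\sigma\in X}Z^\sigma=\sum_{\sigma\in X}\cC\big(A\otimes N(\sigma)\big),
\end{equation}
where $\sigma$ runs over the faces contained in $X$. This is a split subcomplex of
$\cC(A\otimes N_n)$. Since $X$ is the colimit of its faces, a map $X\to\Map(A,B)$ is the
same as a degree $0$ map $Z(X)\to B$ which restricts to an $\infty$-morphism on each
$A\otimes N(\sigma)$, $\sigma\in X$.

We also need a formal lemma. It is a version of the method of cosimplicial resolutions of
Dwyer and Kan \cite{DK}; compare \cite[Proposition 1.3.4.7]{Lurie}.

\begin{lem}\label{lem:DK}
Let $\cS$ be a simplicial category with category of vertices $\cA$, and let $W$ be a class
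of morphisms which are invertible in $\pi_0\cS$. Suppose that each $A$ has a cosimplicial
object $A^\bullet$ in $\cA$ with the following properties:
\begin{itemize}
\item $A^0=A$, and the maps $A^n\to A^0$ lie in $W$;
\item the functors $\cS(A,-)$ and $\cA(A^\bullet,-)$ on $\cA$ are joined by a zigzag of
natural weak equivalences preserving the vertex $\id_A$.
\end{itemize}
Then $\cS$ is the Dwyer--Kan localization of $\cA$ at $W$.
\end{lem}

\begin{proof}
We work with $\infty$-categories. Let $\cL$ be the localization and $\phi\colon\cL\to\cS$
the induced functor, which is essentially surjective. Restriction along $\cA\to\cL$ is fully
faithful on functors to spaces. On $\cA$, the functor $\cS(A,-)$ is the colimit over
$\D^{\mathrm{op}}$ of the corepresentable functors $\cA(A^n,-)$. Hence, for any functor $T$
from $\cL$ to spaces,
\[
\Nat_{\cL}\big(\cS(A,\phi-),T\big)\simeq\lim_{[n]\in\D}T(A^n)\simeq T(A).
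\]
The last equivalence holds because all maps in $T(A^\bullet)$ are equivalences and $\D$ is
weakly contractible. The composite is evaluation at $\id_A$. By the Yoneda lemma,
$\cL(A,-)\to\cS(A,\phi-)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:always}]
Let $K$ be a contractible complex. A map $\pa\D^n\to\Map(A,K)$ is a chain map
$Z(\pa\D^n)\to K$, and it extends to $Z(\D^n)$. So $\Map(A,K)$ is a contractible Kan
complex. The functor $\Map(A,-)$ preserves products. By Lemma~\ref{lem:basic}(b), it
therefore sends trivial fibrations to trivial Kan fibrations. As this holds for all $A$,
trivial fibrations are invertible in $\pi_0(\HoAlg^N_{\cC})$. The maps
$1\otimes\epsilon\colon A\otimes N_n\to A$ are trivial fibrations, so Lemma~\ref{lem:DK}
applies with $A^\bullet=A\otimes N_\bullet$.
\end{proof}

\section{When is $\HoAlg^N_{\cC}$ the $\infty$-category of homotopy algebras?}
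\label{sec:main}

The answer is given by the following condition on the cooperad.

\begin{cond}\label{cond}
For every algebra $A$, every contractible complex $K$ and every $r\ge1$, the dg comodule
$\cC_r(A\times K)/\cC_r(A)$ is null.
\end{cond}

For $r=1$ the quotient is $\Gamma\otimes K$, so the condition always holds in this arity.

If $\cC(1)=\bbk$, then null means contractible. Every homotopy equivalence of complexes
factors as $V\to V\oplus K\cong V'\oplus K'\to V'$ with $K$ and $K'$ contractible. So in
this case Condition~\ref{cond} says that \emph{the functor $V\mapsto\cC(V)$ on complexes
preserves homotopy equivalences}.

Our main result is this.

\begin{thm}\label{thm:main}
Over any commutative ring $\bbk$, the following statements are equivalent.
\begin{enumerate}
\item The cooperad $\cC$ satisfies Condition~\ref{cond}.
\item $\HoAlg^N_{\cC}$ is the Dwyer--Kan localization of $\Cat_{\cC}$ at the weak
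equivalences.
\item The functor $\Cat_{\cC}\to\pi_0(\HoAlg^N_{\cC})$ is the ordinary localization at the
weak equivalences.
\item The functor from $\Cat_{\cC}$ to its ordinary localization at the weak equivalences
is full.
\end{enumerate}
If $\bbk$ is a field, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{4}
\item $\Alg_{\cC}$ has a model structure with quasi-isomorphisms as weak equivalences and
surjections as fibrations.
\item The free algebra functor $V\mapsto\Cobar(\cC)(V)$ preserves quasi-isomorphisms.
\end{enumerate}
Over any $\bbk$, statement 1 implies that all $\Map(A,B)$ are Kan complexes, and that
$\Alg_{\cC}\to\Cat_{\cC}$ induces an equivalence of Dwyer--Kan localizations at the weak
equivalences.
\end{thm}

\begin{remark}
For any simplicial category $\cS$ with category of vertices $\Cat_{\cC}$, the functor
$\Cat_{\cC}\to\pi_0\cS$ is full. So, by $4\Rightarrow2$, if the statement of
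\cite[Theorem 4.1]{DHR} holds for some enrichment of $\Cat_{\cC}$, then $\HoAlg^N_{\cC}$ is
the Dwyer--Kan localization.
\end{remark}

The implications $2\Rightarrow3\Rightarrow4$ are immediate. The rest of this section proves
the others.

\subsection{Condition \ref{cond} is sufficient}

Lemma~\ref{lem:basic}(b) has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose that Condition~\ref{cond} holds in arity $r$. If the inclusion of a
subalgebra $A\subset E$ is a section of a trivial fibration, then $\cC_r(E)/\cC_r(A)$ is
null.
\end{itemize}

\begin{prop}\label{prop:factor}
Under Condition~\ref{cond}, every $\infty$-morphism $f\colon A\to B$ factors as the
inclusion $i\colon A\to A\times K$, for some contractible complex $K$, followed by a
fibration $p\colon A\times K\to B$.
\end{prop}

\begin{proof}
Take for $K$ the shifted cone of $\id_B$, with its split surjective chain map
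$\varphi\colon K\to B$. The restriction $\Conv(\cC_1(K),B)\to\Hom(K,B)$ is a surjection onto
an acyclic complex. So $\varphi$ extends to a cocycle $\varphi_1\colon\cC_1(K)\to B$, which
we extend by zero to $\cC(K)$. The curvature of
$f\,\cC(\pr_A)+\varphi_1\,\cC(\pr_K)$ vanishes on $\cC(A)$ and in arity $1$.
Lemma~\ref{lem:obstr} corrects this map to an $\infty$-morphism $p$ with $p\circ i=f$ and
$p_0=(f_0,\varphi)$.
\end{proof}

We can now argue as in K.~Brown's factorization lemma \cite{Brown}. The map $i$ is a section
of a trivial fibration. If $f$ is a weak equivalence, then $p$ is a trivial fibration. By
Theorem~\ref{thm:always}, $f$ is then invertible in $\pi_0(\HoAlg^N_{\cC})$.
Lemma~\ref{lem:DK} gives $1\Rightarrow2$, and more generally:

\begin{cor}\label{cor:sub}
Assume Condition~\ref{cond}. Let $\cA\subset\Cat_{\cC}$ be a full subcategory closed under
the functors $-\otimes N_n$. Then the full simplicial subcategory of $\HoAlg^N_{\cC}$ on the
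objects of $\cA$ is the Dwyer--Kan localization of $\cA$ at the weak equivalences. \qed
\end{cor}

This applies to algebras on K-projective complexes over any ring, and to
finite-dimensional algebras over a field. In both cases the weak equivalences are the
$\infty$ quasi-isomorphisms.

\begin{prop}
Under Condition~\ref{cond}, $\Map(A,B)$ is a Kan complex.
\end{prop}

\begin{proof}
Fix $r\ge1$ and a vertex $v$ of $\D^n$. For a simplicial subset $X$ containing $v$, let
$Q(X)$ be the arity $r$ part of $Z(X)/Z(v)$, in the notation of \eqref{ZX}. We claim that
$Q(X)$ is null whenever $X$ is a union of $l\ge1$ faces which all contain $v$.

For $l=1$ this is $(*)$, since $v$ gives a section of $A\otimes N(\sigma)\to A$. For $l>1$,
write $X=Y\cup\sigma$, where $Y$ is a union of $l-1$ such faces. Then $Y\cap\sigma$ is also
a union of $l-1$ such faces. The claim follows by induction from the split exact sequence
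\[
0\to Q(Y\cap\sigma)\to Q(Y)\oplus Q(\sigma)\to Q(X)\to0 .
\]

The claim applies to $\D^n$ and to the horn $\Lambda^n_v$. Hence $Q(\D^n)/Q(\Lambda^n_v)$ is
null. Given a horn $Z(\Lambda^n_v)\to B$, extend it by zero on the remaining summands
$Z^\sigma$. Lemma~\ref{lem:obstr} with $r_0=1$ corrects this extension to a filler.
\end{proof}

\subsection{Condition \ref{cond} is necessary}

The following example shows what can go wrong.

\begin{example}
Let $\bbk$ be a field of characteristic $p$ and $\cC=\mathsf{coCom}$, so that algebras are
shifted $L_\infty$-algebras. Let $E$ have the basis $x,y,z$ in degrees $0,1,1$. Put
$m(x)=y$ and $m(x^p)=z$, and let $m$ vanish on the other monomials. This is a central
extension \eqref{central} of the contractible complex $\langle x,y\rangle$ by $\bbk z$. The
inclusion $\bbk z\to E$ is a quasi-isomorphism. But
\[
D_E(x^p)=p\,x^{p-1}y+z=z,
\]
so every $\infty$-morphism $E\to\bbk z$ kills $z$. None of them is an inverse in the
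localization.
\end{example}

\begin{proof}[Proof of $4\Rightarrow1$]
We may assume that $A$ is unary and $r\ge2$. Put $A':=A\times K$ and
$M:=\cC_r(A')/\cC_r(A)$. Since $A'$ is unary and retracts onto $A$, the comodule $M$ is a
direct summand of $\cC_r(A')$, which is a direct summand of $\cC(A')$. Let $B$ be unary and
let $\theta\in\Conv(M,B)$ be a degree $1$ cocycle. We must show that $\theta$ is exact.

Form $E:=A'\ltimes_\theta B$. Its underlying complex is $A\oplus K\oplus B$, because
$r\ge2$. Since $\theta$ vanishes on $\cC(A)$, the inclusion $j\colon A\times B\to E$ is a
strict weak equivalence. By statement 4, its inverse in the localization is represented by
an $\infty$-morphism $g\colon E\to A\times B$. Taking linear terms gives a functor to the
homotopy category of complexes which inverts weak equivalences. So $g_0j_0$ is homotopic to
the identity. Put $u:=\pr_B\circ g\colon E\to B$. The restriction $w\colon B\to B$ of $u$ to
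the subalgebra $B$ is then a weak equivalence.

On the graded submodule $\cC_r(A')\subset\cC(E)$ we have
\[
D_E=D_{A'}+(1\otimes\theta)\D_1,
\]
and the second term takes values in $\cC_1(B)$. As $B$ is unary, the equation $\kappa(u)=0$
on $\cC_r(A')$ reads
\[
\pa\big(u|_{\cC_r(A')}\big)=w\,(1\otimes\theta)\D_1 .
\]
The right hand side is the image of $\theta$ under the endomorphism of
$\Conv(\cC_r(A'),B)$ induced by $w$. By Lemma~\ref{lem:basic}(d), this endomorphism is a
quasi-isomorphism. Therefore $\theta$ is exact in $\Conv(\cC_r(A'),B)$, and hence in its
direct summand $\Conv(M,B)$.
\end{proof}

\subsection{Strict morphisms and free algebras}

Assume Condition~\ref{cond}. By Proposition~\ref{prop:factor} and Lemma~\ref{lem:basic}(c),
every $\infty$-morphism $f$ can be written as
\begin{equation}\label{strict-factor}
f=p\circ i,\qquad p\ \text{a strict fibration},\quad i\ \text{a weak equivalence},
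\end{equation}
and $i$ is strict if $f$ is.

The inclusion $\Alg_{\cC}\to\Cat_{\cC}$ has a left adjoint $L$, the bar-cobar construction:
$LA$ is the algebra generated by a degree $0$ map $\eta\colon\cC(A)\to LA$ subject to the
relations $\kappa(\eta)=0$. Factor the unit $\eta\colon A\to LA$ as in
\eqref{strict-factor}. By adjunction $i=t\circ\eta$ with $t$ strict. Then
$p\circ t\circ\eta=\eta$, and so $p\circ t=\id$. Thus $\eta$ is a retract of $i$, hence a
weak equivalence. It follows that $L$ preserves weak equivalences and that the counit is a
weak equivalence. So the adjunction induces an equivalence of Dwyer--Kan localizations. This
proves the last assertion of Theorem~\ref{thm:main}.

For the rest of this section, $\bbk$ is a field.

\begin{proof}[Proof of $1\Rightarrow5\Rightarrow6$]
Applying \eqref{strict-factor} to the diagonal $B\to B\times B$ gives a path object for $B$
in $\Alg_{\cC}$. All complexes are fibrant and small, and the free algebra monad preserves
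filtered colimits. Under these hypotheses, the existence of path objects implies that the
model structure on complexes transfers to algebras \cite[Lemma 2.3]{SS}. This is
statement 5.

Given statement 5, the free algebra functor is left Quillen. It preserves quasi-isomorphisms
because every complex over a field is cofibrant.
\end{proof}

\begin{proof}[Proof of $6\Rightarrow1$]
Let $r\ge2$, and assume that Condition~\ref{cond} holds in arities $<r$. Let $A$ be a unary
algebra and $K$ a contractible complex. Write $P:=\Cobar(\cC)$ and $R:=P(1)$, and let
$\tau\colon\Gamma\to\Gamma_\circ\to R$ be the universal twisting cochain.

\emph{Step 1: reduction to quasi-free $R$-modules.}
Put $U:=\cC_1(A)$. Let $\tilde A$ be the $R$-module $R\otimes U$ whose differential on
generators is $d_U-(\tau\otimes1)\D_1$. The inclusion of $U$ is an $\infty$-morphism
$A\to\tilde A$ supported in arity $1$. The $R$-linear extension of $\pi\colon U\to A$ is a
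retraction for it. Also $R\otimes K\to K$ is a trivial fibration of unary algebras, so it has
a section in $\Cat_{\cC}$. Hence $\cC_r(A\times K)/\cC_r(A)$ is a retract of
\begin{equation}\label{top}
\cC_r\big(\tilde A\times(R\otimes K)\big)\big/\cC_r(\tilde A),
\end{equation}
and it suffices to show that \eqref{top} is null.

\emph{Step 2: two free algebras.}
Let $X\subset X'$ be the algebras freely generated by the dg $R$-modules $\tilde A$ and
$\tilde A\oplus(R\otimes K)$. They are $P(U)$ and $P(U\oplus K)$ with twisted differentials.
Filter $U$ by the kernels of the iterated coactions $U\to\Gamma_\circ^{\otimes l}\otimes U$.
This filtration by subcomplexes is exhaustive and bounded below. It is split since $\bbk$ is
a field, and the twisting term lowers it. So $X'/X$ has an exhaustive, bounded below
filtration with associated graded complex $P(\Gr\,U\oplus K)/P(\Gr\,U)$. The latter is
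acyclic by statement 6. Hence the projection $X'\to X$ is a trivial fibration, and $(*)$
shows that
\begin{equation}\label{lower}
\cC_j(X')/\cC_j(X)\ \text{ is null for } j<r .
\end{equation}

\emph{Step 3: the weight $r$ part of $\cC(X')$ is null.}
The number of generators from $U\oplus K$ defines a \emph{weight} grading on $X'$, and
$\cC(X')$ is the direct sum of its weight components as a dg comodule. Let $B$ be unary, and
let $\theta\in\Conv(\cC(X'),B)$ be a degree $1$ cocycle supported in weight $r$. Since
$r\ge2$, the weight $1$ part of $X'$ is a dg $R$-submodule of $X'\ltimes_\theta B$. By
freeness, its inclusion extends to a strict morphism
$(\id,t)\colon X'\to X'\ltimes_\theta B$. By \eqref{central}, strictness means
$t\,m_{X'}=m_B\,\cC(t)+\theta$, that is, $\theta=-\pa(t\pi)$.

\emph{Step 4: conclusion.}
The weight $r$ part of $\cC(X')/\cC(X)$ is a retract of that of $\cC(X')$, so it is null. It
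has a finite split filtration by arity. The graded pieces are the weight $r$ parts of
$\cC_j(X')/\cC_j(X)$ for $1\le j\le r$. Those with $j<r$ are null by \eqref{lower}. Hence so
is the piece with $j=r$, which is \eqref{top}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Which cooperads satisfy Condition \ref{cond}?}\label{sec:which}

\begin{prop}\label{prop:suff}
Suppose that, for each $r$, there is a degree $0$ linear map
$\psi\colon\cC(r)\to\cC(r)$ with $\sum_{g\in S_r}g\psi g^{-1}=\id$. Then $\cC$ satisfies
Condition~\ref{cond}.
\end{prop}

The map $\psi$ need not respect the differential or the cooperad structure. It exists if
$\mathbb{Q}\subset\bbk$, if $\cC$ comes from a non-symmetric cooperad, or if each $\cC(r)$
is degreewise projective over $\bbk[S_r]$.

\begin{proof}
A contractible complex has the form $K=K_0\otimes I$, where $K_0$ has zero differential and
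$I=(\bbk\xrightarrow{\id}\bbk)$. So $\cC_r(A\times K)/\cC_r(A)$ is the direct sum, over
$1\le j\le r$, of the comodules
\[
(M\otimes I^{\otimes j})_G,\qquad
M:=\cC(r)\otimes A^{\otimes(r-j)}\otimes K_0^{\otimes j},\quad G:=S_{r-j}\times S_j .
\]
Here the differential of $M$ includes the unary operations of $A$. Each summand is the total
complex of a finite complex of dg comodules, whose maps are induced by the differential of
$I^{\otimes j}$.

Summing conjugates of $\psi$ over coset representatives gives a linear endomorphism $\psi_G$
of $M$ with $\sum_{g\in G}g\psi_Gg^{-1}=\id$. If $h$ is a contraction of $I^{\otimes j}$,
then $\sum_{g\in G}g(\psi_G\otimes h)g^{-1}$ descends to coinvariants. It contracts our
finite complex as a complex of graded modules. Therefore $\Conv(-,B)$ turns it into a finite
exact sequence of complexes, whose total complex is acyclic.
\end{proof}

For the Koszul dual cooperads of the classical operads there is a converse.

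\begin{prop}\label{prop:nec}
Let $\bbk$ be a field, and suppose that $\cC(1)=\bbk$ and $d_{\cC}=0$. Then
Condition~\ref{cond} holds if and only if each $\cC(r)$ is a projective
$\bbk[S_r]$-module.
\end{prop}

We prove this in Appendix~\ref{app}.

\begin{cor}
Statements 1--4 of Theorem~\ref{thm:main} hold for $A_\infty$-algebras over every
commutative ring. For $L_\infty$-algebras and for $\mathsf{Com}_\infty$-algebras, they hold
if and only if $\bbk$ is a $\mathbb{Q}$-algebra.
\end{cor}

\begin{proof}
The cooperads in question are operadic suspensions of $\mathsf{coAs}$, $\mathsf{coCom}$ and
$\mathsf{coLie}$. The positive statements follow from Proposition~\ref{prop:suff}.

If $\bbk$ is not a $\mathbb{Q}$-algebra, it has a quotient field $F=\bbk/\mathfrak{m}$ of
characteristic $p>0$. Since $\cC(V)=(\cC\otimes F)(V)$ for complexes $V$ over $F$,
Condition~\ref{cond} for $\cC$ would imply the same condition for $\cC\otimes F$. But
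$\mathsf{coCom}(p)$ and $\mathsf{coLie}(p)$ have ranks $1$ and $(p-1)!$, whereas the
dimension of a projective $F[S_p]$-module is divisible by $p$.
\end{proof}

\section{In characteristic zero, chains and differential forms give the same answer}
\label{sec:zero}

Let $\bbk$ be a field of characteristic zero, and let $\cC$ satisfy
\cite[Condition 2.1]{DHR}. Write $\cS:=\HoAlg^{\D}_{\cC}$. By
\cite[Lemma 2.9 and Theorem 3.6]{DHR}, the $n$-simplices of $\cS(A,B)$ are the
$\infty$-morphisms $A\to B\otimes\Omega_n$ which lie in
\begin{equation}\label{completed}
\prod_{r\ge1}\Hom\big(\cC_r(A),B\big)\otimes\Omega_n .
\end{equation}
They are composed $\Omega_n$-linearly. Composition with an $\infty$ quasi-isomorphism, on
either side, is a weak equivalence of mapping spaces \cite[Corollary 4.5]{DHR}.

\begin{thm}\label{thm:zero}
$\HoAlg^{\D}_{\cC}$ is the Dwyer--Kan localization of $\Cat_{\cC}$ at the
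$\infty$ quasi-isomorphisms. In particular, it is equivalent to $\HoAlg^N_{\cC}$.
\end{thm}

\begin{proof}
Consider the bisimplicial set $Y_{l,n}:=\cS(A\otimes N_l,B)_n$. It gives a zigzag
\[
\Map(A,B)=Y_{\bullet,0}\longrightarrow\operatorname{diag}Y
\longleftarrow Y_{0,\bullet}=\cS(A,B),
\]
which is natural in $B$ and preserves $\id_A$. By Lemma~\ref{lem:DK}, it suffices to show
that both maps are weak equivalences. The right one is, since each $A\otimes N_l\to A$ is a
quasi-isomorphism. For the left one, it suffices to show that evaluation at a vertex,
$Y_{\bullet,n}\to Y_{\bullet,0}$, is a trivial Kan fibration for each $n$.

Write $\Omega_n=\bbk\oplus J$, where $J$ is the kernel of this evaluation. The ideal $J$ is
acyclic. A lifting problem against $\pa\D^l\subset\D^l$ consists of an $\infty$-morphism
$f'\colon A\otimes N_l\to B$ and a map $f''\colon Z(\pa\D^l)\to B\otimes\Omega_n$ with zero
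curvature, congruent to $f'$ modulo $J$. Define $f$ to be $f''$ on $Z(\pa\D^l)$ and $f'$ on
the remaining summand $Z^{[l]}$. Its curvature vanishes on $Z(\pa\D^l)$ and modulo $J$.

Now run the proof of Lemma~\ref{lem:obstr}. The curvature is given by a finite sum in each
arity, so it stays in the space \eqref{completed} for $A\otimes N_l$. Hence the obstruction in
arity $r$ is a cocycle in
\[
\Conv\big(\cC_r(A\otimes N_l)/Z_r(\pa\D^l),\,B\big)\otimes J .
\]
This complex is acyclic. We can therefore correct $f$ in each arity, without changing it on
$Z(\pa\D^l)$ or modulo $J$. The result is the required lift.

The last assertion follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:suff}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:nec}}\label{app}

Projectivity is sufficient by Proposition~\ref{prop:suff}. Conversely, assume
Condition~\ref{cond}. Let $M$ be a homogeneous component of $\cC(r)$, regarded as a right
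$\bbk[S_r]$-module in degree $0$. Since $d_{\cC}=0$, the functor
$V\mapsto M\otimes_{S_r}V^{\otimes r}$ is a shifted direct summand of $\cC(V)$. So it
preserves quasi-isomorphisms. The same holds with $M$ replaced by a free resolution
$\tilde M$, and hence with $M$ replaced by the cone $T$ of $\tilde M\to M$. The complex $T$
is acyclic and bounded above.

For positive integers $\mu=(\mu_1,\dots,\mu_l)$ with sum $r$, let $S_\mu\subset S_r$ be the
Young subgroup, and put
\[
T_\mu(V_1,\dots,V_l):=T\otimes_{S_\mu}
\big(V_1^{\otimes\mu_1}\otimes\dots\otimes V_l^{\otimes\mu_l}\big).
\]
This is a natural direct summand of $T\otimes_{S_r}(V_1\oplus\dots\oplus V_l)^{\otimes r}$.
So it is acyclic as soon as one of the $V_i$ is acyclic.

We claim that $T_\mu$ is acyclic on all finite-dimensional complexes. We use descending
induction on $l$. For $l=r$ the group $S_\mu$ is trivial and the claim is clear. For $l<r$ we
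may assume that $\mu_1\ge2$. We fix $V_2,\dots,V_l$ and omit them from the notation.

Let $K$ be the cone of $\id_V$. The exact sequence $0\to V\to K\to V[1]\to0$ gives a finite
filtration of the acyclic complex $T_\mu(K)$. Its first and last graded pieces are
$T_\mu(V)$ and $T_\mu(V[1])$. The other pieces are values of functors $T_\nu$ where $\nu$ has
$l+1$ parts, so they are acyclic. Thus
\[
H^i\big(T_\mu(V[1])\big)\cong H^{i+1}\big(T_\mu(V)\big).
\]
On the other hand, $T_\mu(V[2])\cong T_\mu(V)[2\mu_1]$, because an even shift introduces no
signs. So the cohomology of $T_\mu(V)$ is periodic with period $2\mu_1-2>0$. It is also
bounded above, and hence zero. This proves the claim.

Taking all $V_i=\bbk$, we get $\Tor_i^{\bbk[S_r]}(M,\bbk[S_r/S_\mu])=0$ for all $\mu$ and all
$i>0$. The module $Y:=(\bbk^r)^{\otimes r}$ is a direct sum of the modules
$\bbk[S_r/S_\mu]$, and $\bbk[S_r]$ occurs among the summands. In particular,
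\begin{equation}\label{Tor}
\Tor_i^{\bbk[S_r]}(M,Y)=0\qquad(i>0).
\end{equation}

By a theorem of Akin--Buchsbaum \cite{AB} and Donkin \cite{Donkin}, the Schur algebra
$\End_{S_r}(Y)$ has finite global dimension, say $d$. For a finite-dimensional
$\bbk[S_r]$-module $Y'$, the module $\Hom_{S_r}(Y,Y')$ therefore has a resolution of length
$\le d$ by modules $\Hom_{S_r}(Y,Y_i)$, where each $Y_i$ is a direct summand of a finite sum
of copies of $Y$. Restricting to the summand $\bbk[S_r]\subset Y$ gives an exact sequence
\[
0\to Y_d\to\dots\to Y_0\to Y'\to0 .
\]
By \eqref{Tor}, $\Tor_i^{\bbk[S_r]}(M,Y')=0$ for $i>d$. So $M$ has finite flat dimension.
Over the finite-dimensional self-injective algebra $\bbk[S_r]$, flat, projective and
injective modules coincide. A finite flat resolution of $M$ thus splits, and $M$ is
projective. \qed

\begin{thebibliography}{99}

\bibitem{AB} K. Akin and D.A. Buchsbaum, Characteristic-free representation theory of the
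general linear group. II. Homological considerations, Adv. Math. {\bf 72} (1988) 171--210.

\bibitem{Brown} K.S. Brown, Abstract homotopy theory and generalized sheaf cohomology,
Trans. Amer. Math. Soc. {\bf 186} (1973) 419--458.

\bibitem{DHR} V.A. Dolgushev, A.E. Hoffnung and C.L. Rogers, What do homotopy algebras form?
Adv. Math. {\bf 274} (2015) 562--605; arXiv:1406.1751.

\bibitem{Donkin} S. Donkin, On Schur algebras and related algebras. I, J. Algebra {\bf 104}
(1986) 310--328.

\bibitem{DK} W.G. Dwyer and D.M. Kan, Function complexes in homotopical algebra, Topology
{\bf 19} (1980) 427--440.

\bibitem{EM} S. Eilenberg and J.C. Moore, Homology and fibrations. I, Comment. Math. Helv.
{\bf 40} (1966) 199--236.

\bibitem{Fresse} B. Fresse, Operadic cobar constructions, cylinder objects and homotopy
morphisms of algebras over operads, Contemp. Math. {\bf 504} (2009) 125--188.

\bibitem{Hinich-HA} V. Hinich, Homological algebra of homotopy algebras, Comm. Algebra
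{\bf 25} (1997) 3291--3323.

\bibitem{Hinich-DK} V. Hinich, Dwyer--Kan localization revisited, Homology Homotopy Appl.
{\bf 18} (2016) 27--48; arXiv:1311.4128.

\bibitem{HLV} E. Hoffbeck, J. Leray and B. Vallette, Simplicial properadic homotopy,
arXiv:2505.22004.

\bibitem{Joyce} D. Joyce, An $\infty$-category approach to $A_\infty$-algebras and
$A_\infty$-categories, arXiv:2611.24690.

\bibitem{LH} K. Lef\`evre-Hasegawa, Sur les $A_\infty$-cat\'egories, thesis, Universit\'e
Paris 7, 2003; arXiv:math/0310337.

\bibitem{LG} B. Le Grignou, Homotopy theory of unital algebras, arXiv:1612.02254.

\bibitem{LGR} B. Le Grignou and V. Roca i Lucio, Homotopical operadic calculus in positive
characteristic, arXiv:2310.13095.

\bibitem{LV} J.-L. Loday and B. Vallette, {\it Algebraic operads}, Grundlehren Math. Wiss.
{\bf 346}, Springer, 2012.

\bibitem{Lurie} J. Lurie, {\it Higher Algebra}, 2017.

\bibitem{Mazuir} T. Mazuir, Higher algebra of $A_\infty$ and $\Omega BAs$-algebras in Morse
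theory II, arXiv:2102.08996.

\bibitem{SS} S. Schwede and B. Shipley, Algebras and modules in monoidal model categories,
Proc. London Math. Soc. {\bf 80} (2000) 491--511.

\bibitem{Vallette} B. Vallette, Homotopy theory of homotopy algebras, arXiv:1411.5533.

\end{thebibliography}
\end{document}
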